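# Lusztig's partial flag manifolds over a semifield: a proof by elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig attached to every semifield $K$ a partial flag manifold $\mathcal P^J(K)$ with an action of the monoid $\mathfrak G(K)$. He showed that its defining equations give the usual partial flag manifold over $\mathbb C$ and, in finite type, its totally nonnegative part over $\mathbb R_{>0}$. His proof rests on the Kostant–Peterson–Kac theorem and on the main theorem of his 1998 paper on total positivity. We replace both by one induction, in which a single Chevalley generator eliminates the lowest term of a vector. The main point is a short proof that elimination preserves nonnegativity. The argument works for every symmetric Cartan matrix.

## 1. The theorem

Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix. Let $\mathfrak g$ be its Kac–Moody algebra and $W$ its Weyl group. Let $G$ be the simply connected Kac–Moody group over $\mathbb C$, with Borel subgroup $B^+$ and root elements $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$.

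Fix $J\subset I$. Let $\Pi$ be the subgroup generated by $B^+$ and the $y_j(\mathbb C)$ with $j\in J$, and let $\mathcal P^J$ be the set of conjugates of $\Pi$. Put
$$\Lambda=\sum_{i\notin J}\mathbb N\omega_i,\qquad \rho=\sum_{i\notin J}\omega_i,$$
where the $\omega_i$ are the fundamental weights.

For dominant $\lambda$, let $V_\lambda$ be the irreducible module with highest weight vector $\xi_\lambda$. Coordinates and matrices always refer to the canonical bases and their tensor products. Let
$$\Gamma:V_{\lambda+\kappa}\to V_\lambda\otimes V_\kappa$$
be the module embedding that sends $\xi_{\lambda+\kappa}$ to $\xi_\lambda\otimes\xi_\kappa$.

**Over $\mathbb C$.** Let $\mathcal C^*$ be the set of families $p=(p_\lambda)_{\lambda\in\Lambda}$ of nonzero vectors $p_\lambda\in V_\lambda$ such that
$$\Gamma(p_{\lambda+\kappa})=p_\lambda\otimes p_\kappa\qquad(\lambda,\kappa\in\Lambda).\tag{1}$$
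It contains $\xi=(\xi_\lambda)$. The group $G$ acts on it, and $H=\operatorname{Hom}(\Lambda,\mathbb C^*)$ acts by rescaling. Write $[p]$ for the $H$-orbit of $p$. By (1), $[p]=[q]$ if and only if $\mathbb Cp_\lambda=\mathbb Cq_\lambda$ for all $\lambda$.

**Over a semifield.** A semifield $K$ is a multiplicative abelian group with an associative, commutative addition over which multiplication distributes. Adjoin a zero $\circ$ to obtain $K^!$. Let $V_\lambda(K)$ be the set of finite $K^!$-combinations of canonical basis vectors.

The matrices of $\Gamma$, $e_i^{(n)}=e_i^n/n!$ and $f_i^{(n)}=f_i^n/n!$ have entries in $\mathbb N$ (see §3), so they can be read over $K^!$. Let $\mathcal C^*(K)$ be the set of solutions of (1) with every $p_\lambda\in V_\lambda(K)$ nonzero. Put
$$H(K)=\operatorname{Hom}(\Lambda,K),\qquad \mathcal P^J(K)=\mathcal C^*(K)/H(K).$$

Lusztig's monoid $\mathfrak G(K)$ has generators $x_i(k),y_i(k),\alpha_i^\vee(k)$ for $i\in I$, $k\in K$. Its relations are recalled in §6. We attach to the generators the following operators on $V_\lambda(K)$, where $b$ is a basis vector of weight $\gamma$:
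$$x_i(k)=\sum_{n\ge0}k^ne_i^{(n)},\qquad y_i(k)=\sum_{n\ge0}k^nf_i^{(n)},\qquad \alpha_i^\vee(k)\,b=k^{\langle\gamma,\alpha_i^\vee\rangle}b.\tag{2}$$

**The totally nonnegative part.** Let $U^-_{\ge0}\subset G$ be the monoid generated by the $y_i(a)$ with $a\ge0$. Let $\mathcal P^J_{\ge0}$ be the closure of $U^-_{\ge0}\cdot\Pi$ in the classical topology of $\mathcal P^J$. In infinite type this is the direct limit topology over the Schubert varieties. In finite type, $\mathcal P^J_{\ge0}$ is the set of [L98], because $U^-_{>0}$ is dense in $U^-_{\ge0}$; see [BH24, §1.1] for this form of the definition.

**Theorem.**

**(A)** The map $\theta:\mathcal P^J\to\mathcal C^*/H$, $g\Pi g^{-1}\mapsto[g\xi]$, is a $G$-equivariant bijection.

**(B)** For every semifield $K$, the operators (2) define actions of $\mathfrak G(K)$ on $V_\lambda(K)$, $\mathcal C^*(K)$ and $\mathcal P^J(K)$, functorially in $K$. The action of $H(K)$ on $\mathcal C^*(K)$ is free.

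**(C)** The natural map $\mathcal P^J(\mathbb R_{>0})\to\mathcal C^*/H\cong\mathcal P^J$ is injective, and its image is $\mathcal P^J_{\ge0}$.

## 2. Earlier proofs and what is new

The theorem is due to Lusztig [L20, 1.2–1.7], who identifies the image in (C) in finite type. Part (B) is formal. The work lies in (A) and (C).

- For (A), Lusztig quotes the theorem of Kostant and Peterson–Kac [PK]: a nonzero $v\in V_\lambda$ with $v\otimes v\in\Gamma(V_{2\lambda})$ lies in $\mathbb C^*G\xi_\lambda$. He applies it to each $\lambda$ and then reconciles the resulting group elements.
- For (C), he quotes [L98, 3.2, 3.4], which characterizes $\mathcal P^J_{\ge0}$ by the coordinates in one sufficiently large $V_\lambda$. This is the main result of [L98], and extends [L94, 8.17] from full to partial flags.
- For $J=\emptyset$, Bao and He [BH21] proved the canonical basis characterization in all Kac–Moody types. They use canonical bases of Demazure modules, Deodhar components, and the Marsh–Rietsch parametrization and Chamber Ansatz.

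The contribution here is a proof of (A) and (C) by one induction that uses none of these results. It needs no reduced words, cell parametrizations or connectedness arguments, and it does not pass through the full flag manifold. It also gives (C) for every $J$ without the finite type hypothesis.

The main new step is Lemma 3. It exploits the fact that a point of $\mathcal P^J(\mathbb R_{>0})$ is nonnegative in *all* the $V_\lambda$, so a sign in one module can be read off in a larger one. The single-module criteria of [L98, BH21] and the cell decomposition of [BH21] are further results, which we neither use nor reprove.

Three ideas are borrowed. Lemma 1 uses Kostant's Casimir equation at an extreme weight, as Peterson and Kac do. Elimination that preserves positivity goes back, for matrices, to Whitney [W]. Section 6 is the standard transfer argument of Berenstein, Fomin and Zelevinsky [BFZ, Lemma 2.1.6], included for completeness.

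## 3. Notation and standard facts

We take weights with respect to the Cartan subalgebra $\mathfrak h$ of [K, Chapter 1], extending each $\omega_i$ to $\mathfrak h$ once and for all. The simple roots $\alpha_i$ are then linearly independent. Put $Q_+=\sum\mathbb N\alpha_i$, and write $\mu\le\nu$ if $\nu-\mu\in Q_+$.

The *depth* of the weight $\lambda-\sum n_i\alpha_i$ of $V_\lambda$ is $\sum n_i$. We write $v[\mu]$ for the component of $v$ of weight $\mu$, and call $\mu$ a *weight of $v$* if $v[\mu]\neq0$. Weights in $W\lambda$ have multiplicity one. The invariant form is normalized by $(\gamma,\alpha_i)=\langle\gamma,\alpha_i^\vee\rangle$.

A vector, family or linear map is *nonnegative*, written $\ge0$, if all its coordinates or matrix entries lie in $\mathbb R_{\ge0}$.

**Parabolic subgroups.** As in [L20, 1.1], we use the standard facts that $\Pi$ is its own normalizer, fixes each line $\mathbb C\xi_\lambda$ with $\lambda\in\Lambda$, and is the full stabilizer of $\mathbb C\xi_\rho$. Thus $\theta$ is well defined, equivariant and injective.

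**Canonical bases.** The canonical basis of $V_\lambda$ consists of the nonzero vectors $b\xi_\lambda$, with $b$ in the canonical basis of $U(\mathfrak n^-)$ [L93, 14.4.11]. These are weight vectors. We use two properties.

- **(P1)** The matrices of $e_i^{(n)}$, $f_i^{(n)}$ and $\Gamma$ have entries in $\mathbb N$.
- **(P2)** The subspace $f_iV_\lambda$ is spanned by a subset of the canonical basis.

Property (P1) is needed even to state the theorem. It comes from [L93, 22.1.7 and 14.4.13(b)]; for general symmetric matrices see also [FH]. Property (P2) follows from the same property of $f_iU(\mathfrak n^-)$ [L93, 14.3.2].

**An inequality** [K, Proposition 11.4]. For weights $\mu,\nu$ of $V_\lambda$,
$$(\lambda,\lambda)-(\mu,\nu)\ge0,\quad\text{with equality only if }\mu=\nu\in W\lambda.\tag{3}$$
To see this, use $W$ to make $\mu$ dominant. The left side equals $(\lambda,\lambda-\mu)+(\mu,\lambda-\nu)$, and both terms are nonnegative. Moreover $(\lambda,\lambda-\gamma)>0$ for every weight $\gamma\ne\lambda$, because $f_j\xi_\lambda=0$ whenever $(\lambda,\alpha_j)=0$. So equality forces $\mu=\lambda$, and then $\nu=\lambda$.

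## 4. Elimination and the proof of (A)

**Lemma 1.** *Let $p\in\mathcal C^*$ and $\lambda\in\Lambda$. There is $\mu\in W\lambda$ such that $p_\lambda\in U(\mathfrak n^+)\,p_\lambda[\mu]$.*

*Proof.* Put $v=p_\lambda$. Choose dual bases $h_s,h^s$ of $\mathfrak h$, and dual bases $e_\alpha^s,e_{-\alpha}^s$ of each pair of opposite root spaces. The operator
$$\Omega=\sum_s h_s\otimes h^s+\sum_{\alpha>0}\sum_s\left(e^s_\alpha\otimes e^s_{-\alpha}+e^s_{-\alpha}\otimes e^s_\alpha\right)$$
on $V_\lambda\otimes V_\lambda$ commutes with $\mathfrak g$. Indeed, $2\Omega$ is the Casimir operator of the tensor product minus those of the two factors [K, Theorem 2.6]. It multiplies $\xi_\lambda\otimes\xi_\lambda$ by $(\lambda,\lambda)$, so it does the same to $v\otimes v=\Gamma(p_{2\lambda})$.

Let $\mu$ be a minimal weight of $v$, and let $\nu$ be any weight of $v$. Since $v[\mu-\alpha]=0$ for $\alpha>0$, the component of this eigenvalue equation with weights $\mu,\nu$ in the two factors reads
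$$\big((\lambda,\lambda)-(\mu,\nu)\big)\,v[\mu]\otimes v[\nu]=\sum_{\alpha>0}\sum_s e^s_{-\alpha}v[\mu+\alpha]\otimes e^s_\alpha v[\nu-\alpha].$$
For $\nu=\mu$ the right side vanishes, so $\mu\in W\lambda$ by (3). For $\nu\ne\mu$ the scalar on the left is nonzero by (3), so $v[\nu]\in\sum_{\alpha>0}\mathfrak g_\alpha v[\nu-\alpha]$. Upward induction over the finitely many weights of $v$ finishes the proof. ∎

Thus each $p_\lambda$ has a *lowest weight*, which is $\le$ all its weights. The corresponding weight space is spanned by one canonical basis vector. By (1), the lowest weight of $p_{\lambda+\kappa}$ is the sum of those of $p_\lambda$ and $p_\kappa$.

Let $\mu(p)$ be the lowest weight of $p_\rho$, and let $d(p)$ be its depth. Applying $x_i(t)$ does not change $\mu(p)$.

**Lemma 2 (elimination).** *Let $p\in\mathcal C^*$ and $\mu=\mu(p)$.*

1. *If $d(p)=0$, then $[p]=[\xi]$.*
2. *If $d(p)>0$, there is $i$ with $s_i\mu>\mu$. For all $t\in\mathbb C$, with at most one exception, there are $a\in\mathbb C$ and $q\in\mathcal C^*$ such that*
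$$x_i(t)\,p=y_i(a)\,q,\qquad\mu(q)=s_i\mu.$$
*In particular, $d(q)<d(p)$.*

*Proof.* 1. Here $p_\rho\in\mathbb C\xi_\rho$. Since $\Gamma$ is injective, (1) gives $p_{n\rho}\in\mathbb C\xi_{n\rho}$ for all $n$. Given $\lambda\in\Lambda$, choose $n$ with $\kappa=n\rho-\lambda\in\Lambda$. Then $p_\lambda\otimes p_\kappa\in\mathbb C\,\xi_\lambda\otimes\xi_\kappa$, so $p_\lambda\in\mathbb C\xi_\lambda$.

2. The weight $\mu\in W\rho\setminus\{\rho\}$ is not dominant, so $m=-(\mu,\alpha_i)>0$ for some $i$. Let $\ell$ be the coordinate on $V_\rho$ of weight $\mu$. By (3), $\mu-\alpha_i$ is not a weight of $V_\rho$. Hence $f_ie_i$ acts on the $\mu$-weight space as $m$, and
$$\ell\big(f_i\,x_i(t)p_\rho\big)=\ell(f_ip_\rho)+tm\,\ell(p_\rho).$$
This is nonzero for all but one $t$. For such $t$ the polynomial $a\mapsto\ell\big(y_i(-a)x_i(t)p_\rho\big)$ is nonconstant. Let $a$ be a root, and put $q=y_i(-a)x_i(t)p$.

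The invertible operator $y_i(-a)x_i(t)$ moves weights only along lines parallel to $\alpha_i$. So all weights of $q_\rho$ lie in $\mu+Q_++\mathbb Z\alpha_i$, and at least one lies in $\mu+\mathbb Z\alpha_i$. The lowest weight therefore has the form $\mu(q)=\mu+k\alpha_i$, and $k\neq0$ by the choice of $a$. Since $\mu$ and $\mu(q)$ both lie in $W\rho$,
$$0=(\mu(q),\mu(q))-(\mu,\mu)=2k(k-m).$$
Hence $k=m$, that is, $\mu(q)=s_i\mu$. ∎

**Proof of (A).** By Lemma 2 and induction on $d(p)$, every $[p]$ lies in the $G$-orbit of $[\xi]$. So $\theta$ is surjective. ∎

From now on we identify $\mathcal P^J$ with $\mathcal C^*/H$.

## 5. Elimination preserves nonnegativity: proof of (C)

An example shows the idea. Take a full flag for $SL_3$ with positive Plücker coordinates $\Delta_1,\Delta_2,\Delta_3,\Delta_{12},\Delta_{13},\Delta_{23}$. Applying $y_1(-a)$ with $a=\Delta_{23}/\Delta_{13}$ eliminates $\Delta_{23}$ and replaces $\Delta_2$ by
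$$\Delta_2-a\Delta_1=\Delta_3\Delta_{12}/\Delta_{13}.$$
This difference is positive because $\Delta_3\Delta_{12}$ is a coordinate in a larger module that $y_1$ does not change. In general, (P2) supplies enough such unchanged coordinates.

**Lemma 3.** *Let $p,q\in\mathcal C^*$ satisfy $p=y_i(a)q$ and $\mu(q)=s_i\mu(p)>\mu(p)$. If $p\ge0$, then $a\ge0$ and $q\ge0$.*

*Proof.* Write $f=f_i$ and fix $\lambda\in\Lambda$. Choose $N\ge1$ such that all weights of $q_\lambda$ have depth at most $N$. Put
$$\kappa=N\rho,\qquad\eta=N\mu(p),\qquad M=-(\eta,\alpha_i)\ge N.$$
The lowest weights of $p_\kappa$ and $q_\kappa$ are $\eta$ and $\eta+M\alpha_i$ respectively.

Let $\ell$ be the coordinate on $V_\kappa$ of weight $\eta$, and put $\ell_j=\ell\circ f^j$. The form $\ell_j$ is nonnegative and depends only on the component of weight $\eta+j\alpha_i$. It is zero for $j>M$ by (3), because
$$(\eta+j\alpha_i,\eta+j\alpha_i)=(\kappa,\kappa)+2j(j-M).$$

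*Step 1: the sign of $a$.* We have $\ell_j(q_\kappa)=0$ for $j\ne M$. Put $c=\ell_M(q_\kappa)$. Expanding $p_\kappa=\exp(af)q_\kappa$ gives
$$\ell_j(p_\kappa)=c\,\frac{a^{M-j}}{(M-j)!}\qquad(0\le j\le M).$$
The left sides are nonnegative, and the one for $j=0$ is nonzero. Taking $j=0$, $M$ and $M-1$ in turn gives $c\ne0$, $c>0$ and $a\ge0$.

*Step 2: passing to a larger module.* Put $V=V_{\lambda+\kappa}$, and define nonnegative linear maps
$$\phi_j=(1\otimes\ell_j)\circ\Gamma:V\to V_\lambda.$$
By (1) and the Leibniz rule,
$$\phi_M(q_{\lambda+\kappa})=c\,q_\lambda,\qquad\phi_jf=f\phi_j+\phi_{j+1},\qquad\phi_{M+1}=0.\tag{4}$$

We claim that *for $j<M$, the map $\phi_j$ kills every basis vector that occurs in $q_{\lambda+\kappa}$.*

Let $b_0$ be the basis vector of lowest weight in $q_{\lambda+\kappa}$. By Lemma 1, $q_{\lambda+\kappa}$ is a linear combination of vectors $w=e_{i_1}\cdots e_{i_n}b_0$. Taking lowest components in (1) shows that the second tensor factor of $\Gamma(b_0)$ has weight $\eta+M\alpha_i$. So only weights $\ge\eta+M\alpha_i$ occur in the second factor of $\Gamma(w)$, and $\phi_j(w)=0$ for $j<M$.

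Both $w$ and $\phi_j$ are nonnegative by (P1), so no cancellation occurs in $\phi_j(w)$. Thus $\phi_j$ kills every basis vector occurring in $w$. This proves the claim.

*Step 3: the sign of $q_\lambda$.* Write
$$q_{\lambda+\kappa}=u+fr,\qquad r\in V,$$
where $fr$ collects the terms whose basis vectors lie in $fV$, and $u$ collects the other terms. Since $p_{\lambda+\kappa}-q_{\lambda+\kappa}\in fV$, property (P2) shows that $u$ is also the corresponding part of $p_{\lambda+\kappa}$. Hence $u\ge0$.

By the claim, $\phi_j(fr)=0$ for $j<M$. By (4), this says that $\phi_{j+1}(r)=-f\phi_j(r)$ for $j<M$. Therefore
$$\phi_M(fr)=f\phi_M(r)=(-1)^Mf^{M+1}\phi_0(r),$$
and so
$$c\,q_\lambda=\phi_M(u)+(-1)^Mf^{M+1}\phi_0(r).$$
All weights of the last term have depth greater than $M$, while all weights of $q_\lambda$ have depth at most $M$. So each nonzero coordinate of $c\,q_\lambda$ equals the corresponding coordinate of $\phi_M(u)\ge0$. Since $c>0$, we get $q_\lambda\ge0$. ∎

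**Proof of (C).** The set $\mathcal C^*(\mathbb R_{>0})$ consists of the nonnegative families in $\mathcal C^*$. If $p$ and $zp$ are both nonnegative, with $z\in H$, then $z$ takes positive values. This proves injectivity. Let $Z\subset\mathcal P^J$ be the image.

*The inclusion $\mathcal P^J_{\ge0}\subset Z$.* A point $[p]$ lies in $Z$ if and only if every line $\mathbb Cp_\lambda$ is spanned by a nonnegative vector. Indeed, in that case replacing all coordinates by their absolute values preserves these lines, and it preserves (1) because $\Gamma\ge0$. Each of these conditions on $[p]$ is closed, so $Z$ is closed. It contains $U^-_{\ge0}[\xi]$ by (P1), and hence contains $\mathcal P^J_{\ge0}$.

*The inclusion $Z\subset\mathcal P^J_{\ge0}$.* Let $p\ge0$, and use induction on $d(p)$. If $d(p)=0$, then $[p]=[\xi]\in\mathcal P^J_{\ge0}$. Otherwise, for all small $t>0$, Lemma 2 gives
$$x_i(t)p=y_i(a)q,\qquad \mu(q)=s_i\mu(p)>\mu(p).$$
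Since $x_i(t)p\ge0$, Lemma 3 gives $a\ge0$ and $q\ge0$. By induction, $[q]\in\mathcal P^J_{\ge0}$. By its definition, $\mathcal P^J_{\ge0}$ is closed and stable under $y_i(a)$. So it contains $x_i(t)[p]$ for all small $t>0$, and therefore contains $[p]$. ∎

## 6. Arbitrary semifields: proof of (B)

The defining relations of $\mathfrak G(K)$ [L18, 3.1] are the following, where $u$ stands for either $x$ or $y$.

- $u_i(a)u_i(b)=u_i(a+b)$, $\ \alpha_i^\vee(a)\alpha_i^\vee(b)=\alpha_i^\vee(ab)$, and $\alpha_i^\vee(1)=1$.
- The $\alpha_i^\vee(a)$ commute with one another. So do $x_i(a)$ and $y_j(b)$ if $i\ne j$, and $u_i(a)$ and $u_j(b)$ if $a_{ij}=0$.
- $\alpha_j^\vee(a)u_i(b)=u_i(a^{\pm a_{ij}}b)\alpha_j^\vee(a)$, with sign $+$ for $x$ and $-$ for $y$.
- $u_i(a)u_j(b)u_i(c)=u_j\!\left(\frac{bc}{a+c}\right)u_i(a+c)\,u_j\!\left(\frac{ab}{a+c}\right)$ if $a_{ij}=-1$.
- $x_i(a)y_i(b)=y_i\!\left(\frac{b}{1+ab}\right)\alpha_i^\vee(1+ab)\,x_i\!\left(\frac{a}{1+ab}\right)$.

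For positive real parameters these are standard identities in $G$. All parameters in them are *subtraction-free*: they are built from variables and $1$ by addition, multiplication and division.

Two subtraction-free expressions that agree over $\mathbb R_{>0}$ agree over every semifield. Indeed, the semifield axioms reduce them to $P/Q$ and $P'/Q'$, where all four polynomials are nonzero and have coefficients in $\mathbb N$. Agreement over $\mathbb R_{>0}$ gives the polynomial identity $PQ'=P'Q$, which can be evaluated in $K$.

Now substitute the matrices (2) into a defining relation, or into the identity $\Gamma g=(g\otimes g)\Gamma$ for a generator $g$. Each column of these matrices has finitely many nonzero entries. By (P1), each entry on either side is therefore a finite sum of subtraction-free expressions. Such a sum is empty exactly when its real value is $0$. The two sides agree over $\mathbb R_{>0}$, so they agree over $K$.

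Thus $\mathfrak G(K)$ acts on each $V_\lambda(K)$. It preserves (1), because distributivity gives
$$\Gamma(gp_{\lambda+\kappa})=(g\otimes g)(p_\lambda\otimes p_\kappa)=gp_\lambda\otimes gp_\kappa.$$

The diagonal entries of the matrices (2) lie in $K$, and a sum in $K^!$ equals $\circ$ only if all its terms do. So nonzero vectors stay nonzero, and $\mathfrak G(K)$ acts on $\mathcal C^*(K)$. This action commutes with $H(K)$, so it descends to $\mathcal P^J(K)$.

If $zp=p$ with $z\in H(K)$, cancelling a nonzero coordinate of $p_\lambda$ gives $z(\lambda)=1$. So $H(K)$ acts freely. Finally, a homomorphism of semifields, applied to coordinates, respects (1), (2), nonvanishing and rescaling. This proves (B) and completes the proof of the theorem. ∎

**Complement: the semiring of [L20, §2].** Assume finite type. Give $M(K)=\bigoplus_{\lambda\in\Lambda}V_\lambda(K)$ the bilinear product whose matrices are the transposes of those of $\Gamma$.

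Over $\mathbb C$ the maps $\Gamma$ are coassociative, cocommutative and counital, because a module map out of $V_\lambda$ is determined by the image of $\xi_\lambda$. These are identities between matrices over $\mathbb N$. Hence $M(K)$ is a commutative semiring with unit $\xi_0$.

A $K^!$-linear map $\chi:M(K)\to K^!$ corresponds to the family $p_\lambda=\sum_b\chi(b)b$, where $b$ runs over the basis of $V_\lambda$. The coefficient of $b'\otimes b''$ in (1) reads $\chi(b'b'')=\chi(b')\chi(b'')$. A multiplicative $\chi$ either sends $\xi_0$ to $1$ or is identically $\circ$. So the unital $K^!$-linear homomorphisms $M(K)\to K^!$ correspond exactly to the solutions of (1) that are not identically $\circ$. This is the bijection of [L20, 2.1], where that one trivial solution must be excluded.

## References

- **[BFZ]** A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.
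- **[BH21]** H. Bao, X. He, *Flag manifolds over semifields*, Algebra Number Theory 15 (2021), 2037–2069; arXiv:2003.13209.
- **[BH24]** H. Bao, X. He, *Product structure and regularity theorem for totally nonnegative flag varieties*, Invent. Math. 237 (2024), 1–47.
- **[FH]** J. Fang, X. He, *Thickening realization and positivity properties of canonical bases*, arXiv:2609.06676.
- **[K]** V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- **[L93]** G. Lusztig, *Introduction to quantum groups*, Progr. Math. 110, Birkhäuser, 1993.
- **[L94]** G. Lusztig, *Total positivity in reductive groups*, in Lie theory and geometry, Progr. Math. 123, Birkhäuser, 1994, 531–568.
- **[L98]** G. Lusztig, *Total positivity in partial flag manifolds*, Represent. Theory 2 (1998), 70–78.
- **[L18]** G. Lusztig, *Positive structures in Lie theory*, arXiv:1812.09313.
- **[L20]** G. Lusztig, *Partial flag manifolds over a semifield*, arXiv:2002.00935.
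- **[PK]** D. Peterson, V. Kac, *Infinite flag varieties and conjugacy theorems*, Proc. Nat. Acad. Sci. USA 80 (1983), 1778–1782.
- **[W]** A. Whitney, *A reduction theorem for totally positive matrices*, J. Analyse Math. 2 (1952), 88–92.
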